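\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\poly}{poly}

\title{Simpler Streaming Algorithms for the Maximum Coverage Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a stream of $m$ subsets of $\{1,\ldots,n\}$, the maximum $k$-set coverage problem asks for $k$ of them whose union is as large as possible. McGregor and Vu showed that a $1-1/e-\epsilon$ approximation can be found in polynomial time with either of the following resources:
\begin{itemize}
\item $O(\epsilon^{-1})$ passes and $\tO(\epsilon^{-2}k)$ space, or
\item one pass and $\tO(\epsilon^{-2}m)$ space.
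\end{itemize}
We give a short, self-contained proof that obtains both bounds from one algorithm. The algorithm covers sampled elements in batches of a prescribed size and may pay for the same set several times. As a result, it needs no estimate of the optimum of the sampled instance and cannot run out of space. The sampling analysis uses only the inequalities of Markov and Chebyshev.
\end{abstract}

\section{Introduction}

An instance of the \emph{maximum set coverage problem} consists of sets $S_1,\ldots,S_m\subseteq[n]$ and an integer $k\le m$. A solution is a choice of $k$ sets, and its value is the size of their union. The greedy algorithm achieves a $1-1/e$ fraction of the optimal value \cite{NWF78}, and no polynomial-time algorithm achieves a larger constant unless $P=NP$ \cite{Feige98}.

\paragraph{Streaming Algorithms.}
In the \emph{streaming-set model} \cite{SG09}, the sets arrive in arbitrary order, each given by its index followed by its elements. We would like to come close to the greedy guarantee in few passes, with space that depends only polylogarithmically on $n$. Throughout, $\tO(\cdot)$ hides powers of $\log(mn/\epsilon)$,\footnote{The dependence on $\log(1/\epsilon)$ costs nothing in the main theorem. If $\epsilon<1/n$, the greedy algorithm already meets both bounds: it can store the input in $mn$ bits, or it can use $O(n)$ passes and $\tO(n+k)$ space.} and \emph{high probability} means $1-1/\poly(mn)$.

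\subsection{Related Work}

\paragraph{Maximum Set Coverage.}
The first single-pass algorithms achieved factors of $1/4$ \cite{SG09} and $1/2-\epsilon$ \cite{BMKK14} in space at least linear in $n$. McGregor and Vu \cite{MV19} then proved the two bounds in the abstract. Independently, Bateni et al.\ \cite{BEM17} achieved $1-1/e-\epsilon$ in one pass and $\tO(\epsilon^{-3}m)$ space, and Ene et al.\ \cite{Ene25} extended that bound to turnstile streams. Short analyses of multi-pass thresholding are known for general monotone submodular functions \cite{HK18,NF18}. They assume a value oracle, so they leave open how to handle coverage in small space.

\paragraph{Existing Proofs.}
The proof in \cite{MV19} analyzes two algorithms, each of which must be given an estimate of the optimum. It runs them on samples of the universe taken at geometrically spaced rates. A Chernoff bound for limited independence \cite{SSS95} shows that, at the right rate, the value of every solution is preserved up to a small error in both directions. This supplies the estimate. It also shows that the right run survives a rule that terminates runs using too much space. Finally, $F_0$ sketches decide among the surviving runs.

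The closest later work is by Jaud, Wirth and Choudhury \cite{JWC23}, who revisit the multi-pass algorithm. They lower the independence of the hash function and replace the $F_0$ sketches by a test on the sampled coverage. They keep the estimate, the termination rule, and the two-sided concentration bound. Chakrabarti, McGregor and Wirth \cite{CMW24} use the thresholding and sampling statements as black boxes and improve the update time.

\subsection{Our Contributions}

\paragraph{Maximum $k$-set coverage.}
We give a new proof of the main result of \cite{MV19}, namely its two $1-1/e-\epsilon$ approximations. The argument quotes no concentration theorem and no sketching result. A few more lines recover the other single-pass algorithms for the cardinality constraint in that paper. Figure~\ref{fig:results} lists the results. We do not revisit the lower bounds, vertex coverage, or the group and budget constraints.

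\begin{figure}[t]
\centering
\begin{tabular}{ccccc}
\hline\noalign{\smallskip}
Theorem & Theorem in \cite{MV19} & Passes & Space & Approximation\\
\noalign{\smallskip}\hline\noalign{\smallskip}
\ref{thm:main}(a) & 6 & $O(\epsilon^{-1})$ & $\tO(\epsilon^{-2}k)$ & $1-1/e-\epsilon$\\
\ref{thm:main}(b) & 2 & 1 & $\tO(\epsilon^{-2}m)$ & $1-1/e-\epsilon$\\
\ref{thm:near} & 3, 11 & 1 & $\tO(\epsilon^{-2}m\min(k,\epsilon^{-1}))$ & $1-\epsilon$\\
\ref{thm:half} & 12 & 1 & $\tO(\epsilon^{-3}k)$ & $1/2-\epsilon$\\
\noalign{\smallskip}\hline
\end{tabular}
\caption{The results proved here. Numbers in the second column refer to the arXiv version of \cite{MV19}. All algorithms except that of Theorem~\ref{thm:near} take polynomial time.}
\label{fig:results}
\end{figure}

\paragraph{Our techniques.}
Three changes shorten the proof.
\begin{itemize}
\item \emph{Each pick covers exactly one batch.} Threshold greedy takes a whole set once the set has $\tau$ new elements. We take exactly $\tau$ of those elements and let the set compete again with the rest. The space bound and the progress bound then hold for \emph{every} sample. The estimate of the sampled optimum and the termination rule both disappear.
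\item \emph{One algorithm gives both bounds.} After the first pass, every set has less than one batch left. The single-pass algorithm stores these leftovers and replays the remaining passes from memory, so it needs no analysis of its own.
\item \emph{Runs are compared by a lower bound on their value.} Then only overestimates need a union bound, and Markov's inequality suffices for it. Underestimates matter for one fixed solution, and Chebyshev's inequality suffices there.
\end{itemize}
We have not tried to optimize the logarithmic factors or the time per element.

Sampling the universe at several rates and storing leftovers are ideas from \cite{MV19}. Decreasing thresholds go back to \cite{CKW10,BV14}, and the greedy recurrence is that of \cite{NWF78}. Batches have two precedents that we know of. Cohen et al.\ \cite{CDPW14} select a set when its count of uncovered samples reaches a fixed value, though they then remove everything it covers. Emek and Ros\'en \cite{ER14} credit a set with only part of its elements. Dispensing with $F_0$ sketches is due to \cite{JWC23}. The unequal treatment of the two tails is familiar from influence maximization \cite{TSX15}, and bounding a tail by counting tuples is the method of \cite{SSS95}.

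\section{Algorithms for maximum $k$-set coverage}

We first give a deterministic algorithm that works on an arbitrary sample of the universe. We then explain how to choose the sample.

\paragraph{Notation.}
Let $0<\epsilon<1$, let $c\ge3$ be a constant that controls the failure probability, and set
\[
\ell=\lceil 7/\epsilon\rceil,\qquad L=\lceil c\log_2(\ell mn)\rceil,\qquad r=k\ell L,\qquad B=\ell r .
\]
Thus $B=\tO(\epsilon^{-2}k)$ is the number of sampled elements we can afford to cover, and $r=B/\ell$ is the error we tolerate. A \emph{word} has $O(L)$ bits.

We may assume that some set is nonempty. As the stream is read, we replace every element by $B$ distinct copies. This multiplies all values by $B$ and changes no approximation ratio. From now on we work with the new instance. Its optimum $\opt$ satisfies
\[
B\le\opt\le2^w,\qquad\text{where } w=\lceil\log_2(nB)\rceil=O(L),
\]
and we regard its elements as members of the field with $2^w$ elements.

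For $I\subseteq[m]$, write $\cov(I)=\bigcup_{i\in I}S_i$. Let $S^*$ be the union of the $k$ sets in a fixed optimal solution. A \emph{sample} is a subset $U$ of the universe for which we can test membership. For $\alpha\in[0,1]$, an \emph{$\alpha$-certificate} for $U$ is a pair $(I,C)$ with
\[
|I|\le k,\qquad C\subseteq U\cap\cov(I),\qquad |C|\ge\alpha M-r,\qquad\text{where } M=\min(B,|U\cap S^*|).
\]
The algorithms never need to know $M$.

\subsection{Covering a sample in $O(\epsilon^{-1})$ passes and $\tO(\epsilon^{-2}k)$ space}

\paragraph{Approach.}
The algorithm has $k$ picks to spend. Each pick buys one batch of uncovered sampled elements from a single set. The batch size starts at $B/k$ and drops by $r/k$ after every pass.

\paragraph{Technical Details.}
A \emph{round with batch size $\tau$} is one pass that treats each set $S_i$ as follows.
\begin{enumerate}
\item Start with an empty buffer $R$.
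\item For each $x\in S_i$ in turn:
\begin{enumerate}
\item If $x\in U\setminus C$, add $x$ to $R$.
\item If $|R|=\tau$, make a \emph{pick}: $I\leftarrow I\cup\{i\}$, $C\leftarrow C\cup R$, and $R\leftarrow\emptyset$. Halt if this is the $k$th pick overall.
\end{enumerate}
\end{enumerate}
Picks from the same set count separately. The algorithm starts with $I=C=\emptyset$ and performs rounds $j=\ell,\ell-1,\ldots,1$, where round $j$ has the integer batch size $\tau=jr/k$. It returns $(I,C)$.

\begin{lemma}\label{lem:multi}
For every sample $U$, the algorithm returns a $(1-1/e)$-certificate using at most $\ell$ passes and $O(B)$ words.
\end{lemma}

\begin{proof}
There are at most $k$ picks, and each adds exactly $\tau\le B/k$ new elements of $U\cap\cov(I)$ to $C$. This gives the space bound and the first two conditions of a certificate.

When the algorithm reaches the end of $S_i$, the buffer equals $(S_i\cap U)\setminus C$ and has fewer than $\tau$ elements. Now $S^*$ is a union of $k$ sets, and $C$ only grows. Hence, at any time after a round with batch size $\tau$ has been completed,
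\begin{equation}\label{eq:round}
M-|C|\le|(U\cap S^*)\setminus C|\le k\tau .
\end{equation}
If the algorithm makes fewer than $k$ picks, it completes round $1$, and \eqref{eq:round} gives $|C|\ge M-r$.

Suppose instead that it makes $k$ picks, and track the gap $g=M-r-|C|$. Throughout round $j$ we have $g\le jr$. For $j=\ell$ this holds because $M\le\ell r$, and for $j<\ell$ it is \eqref{eq:round} applied to round $j+1$. A pick in round $j$ therefore lowers $g$ by $jr/k\ge g/k$. Initially $g\le M$, so at the end $g\le(1-1/k)^kM\le M/e$. That is, $|C|\ge(1-1/e)M-r$.
\end{proof}

\subsection{Covering a sample in one pass and $\tO(\epsilon^{-2}m)$ space}

\begin{lemma}\label{lem:single}
The same algorithm can be executed using one pass and $O(mB/k)$ words.
\end{lemma}

\begin{proof}
During the first round, save the buffer $R_i$ that is left at the end of each set $S_i$. It has fewer than $B/k$ elements. Every element of $S_i\setminus R_i$ is outside $U$ or already in $C$, so later rounds would ignore it. Those rounds can therefore be run on $R_1,\ldots,R_m$ in memory.
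\end{proof}

\subsection{Choosing the Sample via Hashing and Scoring}

\paragraph{Subsampling.}
Let $h$ be a uniformly random polynomial of degree less than $r$ over the field with $2^w$ elements. It takes $r$ words to store. By interpolation, its values at any $r$ distinct points are independent and uniform. For $s\in\{0,\ldots,w\}$, a \emph{sample of rate $p=2^{-s}$} is
\[
U=\{x:\text{the first $s$ bits of $h(x)$ are zero}\}.
\]

\begin{lemma}\label{lem:tails}
Fix a set $A$ and let $U$ be a sample of rate $p$. Write $X=|U\cap A|$ and $\mu=p|A|$.
\begin{enumerate}
\item[(a)] $\Pr[X>(1+1/\ell)\mu+r]\le2^{-kL}$.
\item[(b)] If $\mu\le B$, then $\Pr[X<\mu-r]\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. For (a), let $Y=X(X-1)\cdots(X-r+1)$ be the number of ordered $r$-tuples of distinct elements of $U\cap A$. Each such tuple from $A$ is sampled with probability $p^r$, so $\E[Y]\le\mu^r$. On the event in (a), all $r$ factors of $Y$ exceed $(1+1/\ell)\mu$. By Markov's inequality, the event has probability at most $(1+1/\ell)^{-r}$. This is at most $2^{-kL}$, since $r=k\ell L$ and $(1+1/\ell)^\ell\ge2$.

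For (b), pairwise independence gives $\mathrm{Var}[X]\le\mu\le B$. By Chebyshev's inequality, the probability is at most $B/r^2=1/(kL)\le1/2$.
\end{proof}

\paragraph{Scoring.}
For each of the $w+1$ rates, draw $L$ independent samples. Compute a certificate for every sample, with all runs sharing the same passes. A certificate $(I,C)$ obtained at rate $p$ receives the \emph{score}
\[
\frac{|C|-r}{p}.
\]
Output the $I$ with the highest score, padded arbitrarily to $k$ sets.

\begin{lemma}\label{lem:score}
If every run returns an $\alpha$-certificate, then with high probability the output covers at least $(\alpha-\epsilon)\opt$ elements.
\end{lemma}

\begin{proof}
\emph{No score is much too high.} There are at most $m^k$ nonempty sets $I\subseteq[m]$ with $|I|\le k$. Apply Lemma~\ref{lem:tails}(a) to each $\cov(I)$. For a given sample, with probability at least $1-(m2^{-L})^k\ge1-m2^{-L}$,
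\[
|U\cap\cov(I)|\le(1+1/\ell)\,p\,|\cov(I)|+r\qquad\text{for all $I$ with }|I|\le k.
\]
Suppose this holds for all $(w+1)L$ samples. Since $C\subseteq U\cap\cov(I)$, every run satisfies
\begin{equation}\label{eq:sound}
\text{score}\le(1+1/\ell)\,|\cov(I)|\le|\cov(I)|+\opt/\ell .
\end{equation}

\emph{Some score is high.} Since $B\le\opt\le2^w$, there is a rate $p$ for which $\mu=p\opt$ lies in $(B/2,B]$. Apply Lemma~\ref{lem:tails}(b) to $S^*$. With probability at least $1-2^{-L}$, one of the $L$ samples of this rate has $|U\cap S^*|\ge\mu-r$, and hence $M\ge\mu-r$. Its certificate has $|C|\ge\alpha\mu-2r$. Since $r=B/\ell<2\mu/\ell$, this run satisfies
\begin{equation}\label{eq:complete}
\text{score}\ge(\alpha\mu-3r)/p\ge(\alpha-6/\ell)\opt .
\end{equation}

The winning run satisfies both \eqref{eq:sound} and \eqref{eq:complete}, so it has $|\cov(I)|\ge(\alpha-7/\ell)\opt\ge(\alpha-\epsilon)\opt$. The failure probability is $O(L^2m2^{-L})=O((mn)^{2-c})$.
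\end{proof}

There are $O(L^2)$ runs, and each stores $r\le B$ words for its hash function. Recall that $B=O(\epsilon^{-2}kL)$. Every step takes time polynomial in $m$, $n$ and $1/\epsilon$. Combining Lemma~\ref{lem:score} with Lemmas~\ref{lem:multi} and~\ref{lem:single} therefore gives the main theorem.

\begin{theorem}[McGregor and Vu \cite{MV19}]\label{thm:main}
With high probability, a $1-1/e-\epsilon$ approximation for maximum $k$-set coverage can be computed in polynomial time using either
\begin{enumerate}
\item[(a)] $O(\epsilon^{-1})$ passes and $\tO(\epsilon^{-2}k)$ space, or
\item[(b)] one pass and $\tO(\epsilon^{-2}m)$ space.
\end{enumerate}
\end{theorem}

\subsection{Other Algorithmic Results}

The proof of the main theorem is complete. Since Lemma~\ref{lem:score} accepts certificates from any source, two other batch schedules give the remaining rows of Figure~\ref{fig:results}.

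\subsubsection{A $1-\epsilon$ approximation with unrestricted time}

Let $d=\min(k,\ell)$. Perform one round with batch size $\tau=dB/k$ and save the leftovers, which takes $O(m\tau)$ words. Say the round makes $y$ picks, so that $|C|=y\tau$. If $y<k$, find by exhaustive search the $k-y$ leftovers that contain the most elements outside $C$. Add their indices to $I$ and their elements to $C$.

We claim that the result is a $1$-certificate. This is clear if $y\tau\ge M$, which includes the case $y=k$. Otherwise $y\tau<B$, so $y<k/d$. Then either $y=0$ (if $d=k$) or $y/k<1/\ell$ (if $d=\ell$), and in both cases $(y/k)B\le r$. At the end of the round, the leftovers of the $k$ optimal sets contain at least $M-y\tau$ elements outside $C$. A random choice of $k-y$ of these leftovers contains each such element with probability at least $1-y/k$. So the final $C$ satisfies
\[
|C|\ge y\tau+(1-y/k)(M-y\tau)\ge M-(y/k)B\ge M-r .
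\]

\begin{theorem}[\cite{MV19}]\label{thm:near}
With high probability, a $1-\epsilon$ approximation for maximum $k$-set coverage can be computed using one pass and $\tO(\epsilon^{-2}m\min(k,\epsilon^{-1}))$ space.
\end{theorem}

\subsubsection{A $1/2-\epsilon$ approximation in one pass}

For each $j\in[\ell]$ in parallel, start from $I=C=\emptyset$ and perform round $j$ alone. Keep the pair with the largest $C$. This takes $O(\ell B)$ words.

We claim that the result is a $1/2$-certificate. This is trivial if $M<2r$. Otherwise consider $j=\lfloor M/(2r)\rfloor\in[\ell]$. If that round makes $k$ picks, then $|C|=jr$. If it does not, \eqref{eq:round} gives $|C|\ge M-jr\ge jr$. In both cases $|C|\ge jr>M/2-r$.

\begin{theorem}[\cite{MV19}]\label{thm:half}
With high probability, a $1/2-\epsilon$ approximation for maximum $k$-set coverage can be computed in polynomial time using one pass and $\tO(\epsilon^{-3}k)$ space.
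\end{theorem}

\end{document}
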